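# Perfect Consistency with Constant Robustness for Truthful Assignment without Money

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colini-Baldeschi, Klumper, Schäfer and Tsikiridis gave a deterministic matching mechanism in the private graph model that is $(1+1/\gamma)$-consistent and $(1+\gamma)$-robust. In all their mechanisms, including the randomized ones, the robustness bound diverges as consistency tends to 1. We show that truthfulness in expectation avoids this divergence, and that universal truthfulness cannot. For matching, our mechanism is never worse than the prediction and is $9/4$-robust. For the unrestricted generalized assignment problem, we give a 1-consistent, 10-robust mechanism, and a 3.54-approximation without predictions. We also sharpen the deterministic theorem and extend it to instances with value consensus.

## 1. Introduction

### Model

There are agents $L$ and resources $R$. Every edge $e=(i,j)\in L\times R$ has a public value $v_e>0$ and a public size $s_e\in(0,1]$. An *assignment* gives each agent at most one edge and each resource total size at most 1. This is the generalized assignment problem (GAP), with capacities scaled to 1. *Matching* is the case $s\equiv1$. An instance has *value consensus* if the resources can be ordered so that every agent's values are nonincreasing.

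In the private graph model [DG], agent $i$ has a private set $E_i$ of compatible edges and declares an arbitrary set $D_i$ of its edges. A mechanism outputs an assignment $M\subseteq D=\bigcup_iD_i$. The agent's utility is $v_e$ if it receives $e\in E_i$, and 0 otherwise.

A randomized mechanism is *truthful in expectation* (TIE) if declaring $E_i$ maximizes expected utility, whatever the others declare. It is *universally truthful* if it is a distribution over deterministic truthful mechanisms. A deterministic mechanism is *group-strategyproof* (GSP) if no coalition can misreport so that all its members strictly gain.

The *prediction* is a public assignment $\hat M\subseteq L\times R$. Let $h_i$ be the value of $i$'s predicted edge, whether or not it is declared, with $h_i=0$ if there is none. Let OPT be the optimal value on $D$, and put

$$\mathrm{ALG}=\mathbb E\,v(M),\qquad P=v(\hat M\cap D),\qquad \eta=1-P/\mathrm{OPT}.$$

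A mechanism is *$\alpha$-consistent* if $\alpha\,\mathrm{ALG}\ge \mathrm{OPT}$ whenever $\eta=0$. It is *$\beta$-robust* if $\beta\,\mathrm{ALG}\ge\mathrm{OPT}$ always. We write $t^+=\max(t,0)$.

### Previous results

The main theorem of [CKST] states that, for each $\gamma\ge1$, their deterministic GSP matching mechanism Boost has approximation ratio at most

$$\min\Big\{\frac{1+\gamma}{\gamma(1-\eta)},\;1+\gamma\Big\}.\tag{1}$$

They show that the resulting consistency–robustness pair $(1+1/\gamma,1+\gamma)$ is optimal for deterministic mechanisms. This lower bound also holds under value consensus. They also give universally GSP mechanisms achieving:

- $(1+1/\gamma,\sqrt{2(\gamma+1)})$ for matching;
- $(1+3/\gamma,3+\gamma)$ when there is value consensus or sizes depend only on the agent.

I know of no later improvement of these bounds that achieves 1-consistency with bounded robustness.

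Without predictions, Dughmi and Ghosh [DG] gave a TIE $O(\log n)$-approximation for GAP. Chen, Gravin and Lu [CGL] gave a universally truthful $O(1)$-approximation by random sampling. Both papers obtain ratio 4 when the values, or the sizes, depend only on the agent. To my knowledge, ratio 4 was not known for unrestricted GAP. The recent paper [X] gives a logarithmic ratio for a multi-demand generalization.

For matching, the weighted Ranking algorithm of Tang, Wu and Zhang [TWZ] has expected value at least $(1-1/e)\mathrm{OPT}$. It scales each agent's values by a random factor and runs greedy. Greedy with a fixed edge order that respects each agent's values is truthful [CKST, §5.1], so this algorithm is universally truthful.

### New results

**Theorem 1.** For matching there is a polynomial-time TIE mechanism with $v(M)\ge P$ for every outcome of its coins, and $\mathrm{ALG}\ge\frac49\mathrm{OPT}$. Its ratio is therefore at most

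$$\min\Big\{\frac1{1-\eta},\;\frac94\Big\}.$$

This single mechanism dominates (1) for every $\gamma\ge5/4$. For smaller $\gamma$, run it with probability $0.7$ and weighted Ranking with probability $0.3$. This gives $\mathrm{ALG}\ge\max\{\frac89P,\frac12\mathrm{OPT}\}$, which dominates (1) for $1\le\gamma\le5/4$.

**Theorem 2.** Unrestricted GAP admits the following polynomial-time TIE mechanisms.

(a) A 3.54-approximation that uses no prediction.

(b) For each $K\ge2$, a $(K+8)$-robust mechanism with $\mathrm{ALG}\ge P$ whenever $\eta\le1-2/K$. For $K=2$ it is 1-consistent and 10-robust.

The pairs $(1+3/\gamma,3+\gamma)$ satisfy $1/\alpha+3/\beta=1$. Every mixture of (a) and (b), with $K=2$, has $1/\alpha+3/\beta>1.12$ and applies to all instances.

TIE is weaker than the incentive guarantees of [CKST]. The next theorem shows that universal truthfulness has to be given up, and that Theorem 1 is nearly optimal.

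**Theorem 3.** The following hold for matching.

(a) Every universally truthful, $\alpha$-consistent, $\beta$-robust mechanism has $1-1/\alpha\ge1/(4\beta^2+2\beta)$.

(b) For each $\eta\in[0,1/2)$, every 1-consistent TIE mechanism has ratio $1/(1-\eta)$ on some instance of error $\eta$. In particular, its robustness is at least 2.

The best robustness of a 1-consistent TIE matching mechanism thus lies in $[2,9/4]$. I do not determine it exactly.

The last result strengthens (1) while keeping determinism and group-strategyproofness.

**Theorem 4.** For every $\gamma\ge1$, both matching and GAP with value consensus have deterministic GSP mechanisms with ratio at most

$$\min\Big\{\frac{1+\gamma}{\gamma(1-\eta)},\;\frac{1+\gamma^2}{1+\gamma(\gamma-1)(1-\eta)},\;1+\gamma\Big\}.$$

For $\gamma>1$, this is strictly below (1) when $\frac{\gamma-1}{2\gamma}<\eta<\frac{\gamma}{\gamma+1}$. Under value consensus it attains the optimal deterministic trade-off; [CKST] report that no deterministic constant ratio was known there. Our mechanism for that case solves one knapsack problem per resource, so we do not claim polynomial time for it.

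## 2. Matching: proof of Theorem 1

Like Boost, our mechanism uses deferred acceptance. An agent seeking something better than its predicted edge first bids only its gain over that edge. This protects the value of the prediction. If these bids fail, it bids full values, in the order in which a fair random walk started at $h_i$ visits them. This second stage is worth at most $h_i$ in expectation, so the agent has no reason to hide edges in order to reach it.

### 2.1 Deferred acceptance

A *contract* names an agent and a resource, and several contracts may name the same pair. Each resource strictly ranks its contracts. Each agent submits an ordered list of some of its contracts. In deferred acceptance (DA), unmatched agents propose down their lists. Each resource holds the best proposal received so far and rejects the rest.

We use two standard facts ([GS, DF, R]; see [HM] for contracts).

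- The proposals made and the outcome do not depend on the order in which agents move.
- No agent can obtain an outcome that its list ranks higher by submitting another list. Being unmatched ranks below all listed contracts and above all unlisted ones.

Fix the other agents' lists. The *menu* of $i$ is the set of contracts $c$ that $i$ obtains by submitting the one-element list $(c)$.

**Lemma 5.** With any list, $i$ obtains the first listed contract in its menu, or nothing if there is none. Adding agents can only shrink the menu.

*Proof.* If some list obtains $c$, the second fact applied to the list $(c)$ shows that $c$ is in the menu. Applied to the submitted list, the same fact shows that $i$ does at least as well as every listed menu contract. For the last claim, let the new agents wait until the others have finished, and note that rejections are permanent. ∎

### 2.2 The mechanism

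Every edge $e=(i,j)$ has a *regular* contract with bid $v_e$. If $v_e>h_i$, it also has an *early* contract with bid $v_e-h_i$. Both contracts have *value* $v_e$. Resources rank contracts by bid, with fixed tie-breaking.

Independently for each agent $i$, run a walk on the ordered set $\{0\}\cup\{v_{ij}:j\in R\}$. It starts at $h_i$ and stops at 0. From the largest point it steps down. From any other nonzero point it steps to one of its two neighbours, with probabilities chosen to make the expected displacement zero. The walk does not depend on any declaration. By optional stopping, for points $a<t<b$,

$$\Pr[\text{the walk from }t\text{ reaches }b\text{ before }a]=\frac{t-a}{b-a}.\tag{2}$$

Agent $i$'s list contains only contracts on edges of $D_i$, in the following order:

1. The early contracts, by decreasing value.
2. The regular contracts whose values the walk visits, in order of first visit.

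Ties within each part are broken in favour of the predicted edge, and then by index. The mechanism runs DA and outputs the edges of the held contracts.

The visited points always form an interval of the ordered set. Hence (2) lets us sample each new point directly, and the mechanism runs in polynomial time.

Let $u_i$ be the value assigned to agent $i$, and let $p_j$ be the final bid held by resource $j$. Both are 0 if unmatched. Every bid proposed to $j$ is at most $p_j$.

### 2.3 Truthfulness

Fix the others' lists, and hence $i$'s menu. Call a contract *available* if it is in the menu and its edge is in $D_i$. Let $w$ be the largest value of an available regular contract, or 0 if there is none.

**Lemma 6.** If an early contract is available, $u_i$ is the largest value of an available early contract, and this exceeds $h_i$. Otherwise $\mathbb E\,u_i=\min(h_i,w)$, where the expectation is over $i$'s walk. Consequently, $\mathbb E\,u_i$ is nondecreasing in both $D_i$ and the menu.

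*Proof.* The first statement follows from Lemma 5. If no early contract is available, $u_i$ is the position of the walk when it first hits 0 or the value of an available regular contract. If $w<h_i$, this position is $w$. If $w\ge h_i$, the stopped walk never steps away from the largest point. It is therefore a bounded martingale, and $\mathbb E\,u_i=h_i$. ∎

Fix all walks. If declaring $D_i$ yields a compatible edge, then declaring $D_i\cap E_i$ yields the same edge, by Lemma 5. Otherwise declaring $D_i$ has utility 0. So $D_i\cap E_i$ is at least as good as $D_i$. By Lemma 6, $E_i$ is at least as good in expectation as $D_i\cap E_i$. The mechanism is TIE.

### 2.4 The output is never worse than the prediction

Let $S$ be the set of agents who end with early contracts. Then

$$v(M)=\sum_jp_j+\sum_{i\in S}h_i.$$

Let $(i,j)\in\hat M\cap D$. Its regular contract is the first regular contract on $i$'s list. So either $i\in S$, or this contract was proposed and $p_j\ge h_i$. Since $\hat M$ is a matching, summing gives $v(M)\ge P$.

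### 2.5 Robustness

Fix an optimal matching $M^*\subseteq D$. Call $e=(i,j)\in M^*$ *blocked* if its regular contract is not in $i$'s menu. This event depends only on the other agents' walks.

**Lemma 7.** Let $e=(i,j)\in M^*$, and fix all walks except $i$'s. Then $\mathbb E[u_i+p_j]\ge v_e$ if $e$ is not blocked, and $\mathbb E[u_i+p_j]\ge\frac34v_e$ in any case.

*Proof.* Write $v=v_e$ and $h=h_i$.

Suppose $v\le h$. The regular contract of $e$ is listed, and every contract before it has value at least $v$. So either $u_i\ge v$, or this contract is proposed and $p_j\ge v$.

Suppose $v>h$ and some early contract is available. Then $u_i>h$. Either $u_i\ge v$, or the early contract of $e$ is proposed and $p_j\ge v-h$.

Finally, suppose $v>h$ and no early contract is available. The early contract of $e$ is always proposed, so $p_j\ge v-h$. If $w\ge h$, then $\mathbb E\,u_i=h$ and we are done. If $w<h$, then $e$ is blocked and $u_i=w$. With probability $(h-w)/(v-w)$ the walk reaches $v$ before $w$. In that event the regular contract of $e$ is proposed, and $p_j\ge v$. With $d=h-w$,

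$$\mathbb E[u_i+p_j]\ge w+(v-h)+h\,\frac{h-w}{v-w}\ge v-d+\frac{d^2}{v}\ge\frac34v.\qquad∎$$

**Lemma 8.** $\mathbb E\sum_{e\in M^*\text{ blocked}}v_e\le\mathrm{ALG}$.

*Proof.* For the analysis only, add one dummy agent for each $e=(i,j)\in M^*$. It lists a single contract with $j$, of bid $v_e$, which $j$ ranks immediately below the regular contract of $e$. Keep the real agents' lists. Let $M^+$ be the matching of the real agents in this enlarged market.

Suppose $e$ is blocked. In the market consisting of its dummy and the real agents other than $i$, the dummy is rejected: it behaves exactly as $i$ would when listing only the regular contract of $e$. By Lemma 5 it is also rejected in the enlarged market. So $j$ ends with a bid of at least $v_e$. That bid belongs to a real agent, because only one dummy lists $j$. Hence

$$\sum_{e\text{ blocked}}v_e\le v(M^+).$$

Each real agent's menu in the enlarged market is independent of its own walk and is contained in its original menu. Lemma 6 therefore gives $\mathbb E\,v(M^+)\le\mathrm{ALG}$. ∎

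Bids never exceed values, so $\sum_iu_i+\sum_jp_j\le2v(M)$. Summing Lemma 7 over $M^*$ and applying Lemma 8 gives

$$\mathrm{OPT}\le2\,\mathrm{ALG}+\tfrac14\,\mathbb E\sum_{e\text{ blocked}}v_e\le\tfrac94\,\mathrm{ALG}.$$

This proves Theorem 1. ∎

## 3. GAP without predictions: proof of Theorem 2(a)

Following [DG], we construct a truthful fractional mechanism and round it. Let $F=F(D)\ge\mathrm{OPT}$ be the maximum of $\sum_ev_ex_e$ over vectors $x\ge0$ supported on $D$ that satisfy

$$\sum_{e\ni i}x_e\le1\quad(i\in L),\qquad\sum_{e\ni j}s_ex_e\le1\quad(j\in R).\tag{3}$$

The next lemma is the standard Shmoys–Tardos rounding [ST].

**Lemma 9.** Given $x\ge 0$ satisfying (3), one can efficiently sample an assignment containing each edge $e$ with probability exactly $x_e/2$. In particular, $F\le2\,\mathrm{OPT}$.

*Proof.* At each resource, lay out the masses $x_e$ in nonincreasing order of size and cut them into slots of mass 1, the last possibly smaller. This gives a fractional matching between agents and slots. Sample an integral matching with the same marginals.

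The edges in first slots form an assignment. So do the remaining edges, because the edge in slot $t+1$ has size at most the fractional load of slot $t$. Output one of these two assignments uniformly at random. ∎

### 3.1 Stable allocations with a utility cap

Fix multipliers $y_i\in(0,1)$. The *density* of $e=(i,j)$ is $y_iv_e/s_e$. Agents rank their edges by value and resources rank theirs by density, with fixed tie-breaking. Write $\succeq_z$ for the ranking at a vertex $z$. Apart from the multipliers, these are the preferences used in [CGL]. Put

$$u_i=\sum_{e\ni i}v_ex_e,\qquad W_j=\sum_{e=(i,j)}y_iv_ex_e.$$

Call a vector $x\ge0$ supported on $D$ *admissible* if it respects the resource capacities and

$$u_i\le v_e\quad\text{whenever }e\ni i\text{ and }x_e>0.\tag{4}$$

Condition (4) implies $\sum_{e\ni i}x_e\le1$, so admissible vectors satisfy (3). This condition is our change to the usual notion of stable allocation [BB, DS], and it is what yields truthfulness.

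An edge $e=(i,j)$ is *closed at $i$* if $\sum_{f\succeq_ie}v_fx_f\ge v_e$. It is *closed at $j$* if $\sum_{f\succeq_je}s_fx_f=1$. For admissible $x$:

> **(C)** If $e$ is closed at $z$, then $x_f=0$ for every $f\prec_ze$.

At a resource this follows from the capacity. At an agent, $x_f>0$ would give $u_i>v_e\ge v_f$, contrary to (4).

An admissible $x$ is *stable* if every declared edge is closed at one of its ends.

**Lemma 10.** A stable allocation exists and can be computed in polynomial time.

*Proof.* We use augmentations, as is usual for stable allocations. Start with $x=0$. An agent's *pointer* is its best declared edge that is not closed at its resource, if there is one. We maintain admissibility and the invariant that no agent has mass below its pointer. An agent $i$ with pointer $e$ is *hungry* if $u_i<v_e$ and *tight* if $u_i=v_e$.

If nobody is hungry, $x$ is stable. Indeed, edges at or below a pointer are closed at the agent, and all other declared edges are closed at their resources.

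Otherwise, follow a route starting from a hungry agent. From an agent, follow its pointer. From a full resource, follow its lowest-ranked edge of positive mass. Stop on reaching a resource that is not full or an agent that is not tight. The route is finite or eventually periodic.

We increase $x$ on the pointers of the route and decrease it on the other edges of the route. Choose the rates successively so that each intermediate visit preserves the resource's load or the agent's $u_i$. Measure the rate on an edge in units of $y_iv_ex_e$. In these units the rate is unchanged at an agent. It does not increase at a resource, because the entering pointer ranks above the lowest positive edge.

If the route is finite, or the rate shrinks over a period, add up the rates on each edge. In the latter case this is a convergent geometric series. If the rate is unchanged over a period, use that one period alone. In all cases, full resources stay full and tight agents stay tight.

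Move in this direction until one of two events occurs:

- a declared edge becomes newly closed at its resource;
- an agent becomes tight.

The first event occurs whenever a resource fills up or a decreasing edge reaches zero. So admissibility is preserved, and since $x$ is bounded, some event occurs.

In a full resource, load only moves to higher-ranked edges. Hence edges closed at resources stay closed, pointers only move down, and the invariant is preserved. An agent becomes tight at most once per pointer position. There are therefore at most $2|D|$ augmentations. Each direction is given by products and geometric sums of input ratios, so each augmentation adds only polynomially many bits to a common denominator of $x$. ∎

### 3.2 A comparison lemma

**Lemma 11.** Let $D$ and $D'$ differ only in the declaration of agent $\ell$. Let $x$ and $x'$ be stable for them, with the same multipliers. Use primes for quantities computed from $x'$.

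(a) $\sum_{e\in D_\ell}v_ex'_e\le u_\ell$.

(b) If $D_\ell=\emptyset$, then $0\le W'_j-W_j\le y_\ell u'_\ell$ for every resource $j$.

*Proof.* Call an edge *rising* if $x'_e>x_e$ and *falling* if $x'_e<x_e$. The *weight* of $e=(i,j)$ is $y_iv_e|x'_e-x_e|$, which is its density times the absolute change in its load. Define two sets:

- $A$ consists of the rising edges that are closed at their resource in $x$.
- $B$ consists of the falling edges that are not closed at their resource in $x'$.

Let $A_z$ and $B_z$ be the total weights of these sets at vertex $z$.

*Resources.* We claim that

$$B_j-A_j\ge(W_j-W'_j)^+.\tag{5}$$

Note that $W_j-W'_j$ is the falling weight at $j$ minus the rising weight at $j$.

Suppose $A_j>0$. By (C), every falling edge at $j$ ranks above every $A$-edge at $j$. The $A$-edges have positive mass in $x'$, so (C) also shows that all falling edges at $j$ lie in $B$. This gives $B_j-A_j\ge W_j-W'_j$. Moreover, $j$ is full in $x$, so its falling load is at least its rising load. Comparing densities gives $B_j\ge A_j$.

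Suppose $A_j=0$. If all falling edges at $j$ lie in $B$, then (5) is immediate. Otherwise $j$ is full in $x'$, so its rising load is at least its falling load. By (C), every rising edge at $j$ ranks above every falling edge at $j$ outside $B$. The rising weight is thus at least the falling weight outside $B$, and (5) follows.

*Agents.* For $i\ne\ell$ we claim that

$$A_i-B_i\ge y_i(u'_i-u_i)^+.\tag{6}$$

This is trivial unless $u'_i>u_i$ or $B_i>0$. In both cases we show that $u'_i\ge u_i$ and that no rising edge is closed at $i$ in $x$.

- If $u'_i>u_i$, every rising edge $e$ at $i$ has $v_e\ge u'_i>u_i$ by (4). So it is not closed at $i$ in $x$.
- If $i$ has an edge $f\in B$, stability makes $f$ closed at $i$ in $x'$. Thus $u'_i\ge v_f\ge u_i$. By (C), every rising edge $e$ at $i$ ranks above $f$. Since $x_f>0$, (C) shows that $e$ is not closed at $i$ in $x$.

By stability of $x$, all rising edges at $i$ then lie in $A$. This proves (6).

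*Summing.* Every edge has one agent and one resource, so (5) and (6) give

$$\sum_j(W_j-W'_j)^++\sum_{i\ne\ell}y_i(u'_i-u_i)^+\le B_\ell-A_\ell.\tag{7}$$

For (a), suppose $\tilde u=\sum_{e\in D_\ell}v_ex'_e>u_\ell$. Every rising edge $e\in D_\ell$ has $v_e\ge u'_\ell\ge\tilde u>u_\ell$, so it lies in $A$. All falling edges of $\ell$ lie in $D_\ell$. Hence $A_\ell-B_\ell\ge y_\ell(\tilde u-u_\ell)>0$, contradicting (7).

For (b), we have $B_\ell=0$. So (7) gives $W'_j\ge W_j$ for all $j$ and $u'_i\le u_i$ for all $i\ne\ell$. Therefore

$$\sum_j(W'_j-W_j)=\sum_iy_i(u'_i-u_i)\le y_\ell u'_\ell,$$

and every term on the left is nonnegative. ∎

### 3.3 The mechanism and its ratio

Choose the multipliers independently of the declarations, compute a stable allocation, and round it by Lemma 9. Lemma 11(a), with $D_\ell=E_\ell$, shows that this mechanism is TIE.

For $e=(i,j)\in D$, put $Z_e=(1-y_i)u_i+s_eW_j$. If $x^*$ is an optimal solution of (3), then

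$$\sum_ex_e^*Z_e\le\sum_i(1-y_i)u_i+\sum_jW_j=\sum_iu_i.$$

So if $\mathbb E\,Z_e\ge rv_e$ for all $e\in D$, then $\mathrm{ALG}\ge rF/2$. By stability, every declared edge satisfies

$$u_i\ge v_e\quad\text{or}\quad s_eW_j\ge y_iv_e.\tag{8}$$

Taking every $y_i=1/2$ gives $r=1/2$. Call this mechanism $\mathcal A$. It has expected value at least $F/4$, and each agent's expected value in it can be computed in polynomial time.

To do better, we randomize the multipliers, following the primal–dual analysis of Ranking [DJK, TWZ]. Put $t_k=0.566^{2^k}$. Then $t_0+t_1+t_2+t_3<1$ and $t_4<0.001$. Independently for each agent, set $y_i=t_k$ with probability $t_k$ for $k=0,1,2,3$. With the remaining probability set $y_i=1/2$.

Fix $e=(i,j)\in D$ and all multipliers except $y=y_i$. Let $W_j^0$ be the value of $W_j$ in a stable allocation in which $i$ declares nothing. Put $b=s_eW_j^0/v_e$, which does not depend on $y$. Lemma 11(b) gives $s_eW_j\ge bv_e$, so $Z_e/v_e\ge b$ always.

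In the first case of (8), $Z_e/v_e\ge b+1-y$. In the second case, Lemma 11(b) and $s_e\le1$ give

$$yu_i\ge s_e(W_j-W_j^0)\ge(y-b)v_e,$$

so $Z_e/v_e\ge(1-y)(1-b/y)+y=b+1-b/y$. Altogether,

$$Z_e/v_e\ge b+\big(1-\max\{y,b/y\}\big)^+.$$

Since $t_k^2=t_{k+1}$, averaging over $y$ gives

$$\mathbb E\,Z_e/v_e\ge b+\sum_{k=0}^3\big(t_k-\max\{t_{k+1},b\}\big)^+.$$

The $k$-th summand is the length of $[t_{k+1},t_k]\cap[b,\infty)$, so the sum is at least $t_0-t_4-b$. Hence we may take $r=0.565$, and $2/0.565<3.54$. This proves Theorem 2(a). ∎

## 4. GAP with predictions: proof of Theorem 2(b)

We depart from the prediction only when the declarations show that it is not optimal. An agent might create such evidence by hiding its predicted edge. We bound the gain from doing so, and cancel it with a branch that always follows the prediction. Discarding part of an allocation to control incentives is an idea also used in [CGG].

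If $D$ is empty, output nothing. Otherwise, let $e^*$ be the most valuable declared edge, with fixed tie-breaking, and let $V$ be its value. Write $D_{-S}$ for $D$ without the edges of the agents in $S$. Define

$$G_i=\min_{\ell\in L}F(D_{-\{i,\ell\}}),\qquad c_i=\tfrac14(G_i-KP)^+.$$

Neither $G_i$ nor $F(D_{-i})$ depends on $D_i$. Let $a_i$ be the expected value that $\mathcal A$ assigns to $i$ on $D$. Choose one of three branches, with probabilities proportional to their weights.

- **Trust** (weight $K+2$). Output $\hat M\cap D$.
- **Single** (weight 2). With probability $(1-P/V)^+$ output $\{e^*\}$. Otherwise output $\hat M\cap D$.
- **Market** (weight 4). Output the union of two parts. For the first, run $\mathcal A$ and keep the edge of each assigned agent $i$ with probability $\min(1,c_i/a_i)$. The second consists of the declared predicted edges of those agents $i$ with $F(D_{-i})\le KP$.

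**Feasibility.** If some $c_i>0$, then $F(D_{-\ell})\ge G_i>KP$ for every $\ell$, so the second part of Market is empty. Otherwise its first part is empty.

**Consistency.** If $\eta\le1-2/K$, then $F\le2\,\mathrm{OPT}\le KP$, so Market outputs $\hat M\cap D$. Single has expected value $P$ if $V\le P$, and $V-P+P^2/V\ge P$ otherwise. Hence $\mathrm{ALG}\ge P$.

**Robustness.** Removing an agent lowers $F$ by at most $V$. So every $c_i$ is at least $c=\frac14(F-2V-KP)^+$. Since $\sum_ia_i\ge F/4\ge c$, Market has expected value at least $\sum_i\min(a_i,c)\ge c$. Single has expected value at least $V-P$. Therefore

$$(K+8)\,\mathrm{ALG}\ge(K+2)P+2(V-P)+(F-2V-KP)=F\ge\mathrm{OPT}.$$

**Truthfulness.** Fix an agent $i$ with $E_i\ne\emptyset$. Unprimed quantities refer to its truthful declaration and primed quantities to a misreport. Let $H=h_i$ if $i$ has a compatible predicted edge, and $H=0$ otherwise. Note that $H\le P$.

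The first part of Market gives $i$ utility $\min(a_i,c_i)$ under the truth. Under the misreport it gives at most $\min(a_i,c'_i)$: the bound $a_i$ holds because $\mathcal A$ is TIE, and the bound $c'_i$ holds by construction.

*Case 1: the misreport does not hide a compatible predicted edge.* Then $P'\ge P$, with equality if $H>0$. The utilities from Trust and from the second part of Market are unchanged. Also $c'_i\le c_i$, so the first part of Market offers no gain.

For Single, put

$$f(t)=(t-P)^++H\min(1,P/t).$$

This equals $H$ for $t\le P$ and has derivative $1-HP/t^2\ge0$ for $t>P$. If $i$ owns the top edge under the truth, its utility is $f(V)\ge H$. Otherwise its utility is $H\min(1,P/V)$.

Suppose the top edge under the misreport is a compatible edge of $i$. Then $i$ also owns the top edge under the truth, and the misreport gives at most $f(V')\le f(V)$. In all other situations the misreport gives 0 if $H=0$, and $H\min(1,P/V')\le H$ otherwise. This is no gain if $i$ owns the top edge under the truth. If it does not, then $V'\ge V$, and again there is no gain.

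*Case 2: the misreport hides a compatible predicted edge.* Then $P'=P-h_i$, and the agent loses $h_i$ in Trust. In Single it obtains at most $(V-P')^+$, and only if it owns the top edge under the truth. So it gains at most $h_i$ there. In Market it gains at most $c'_i-c_i\le Kh_i/4$. The weighted change in utility is at most

$$-(K+2)h_i+2h_i+4\cdot Kh_i/4=0.$$

This proves Theorem 2(b). ∎

## 5. Lower bounds: proof of Theorem 3

We use agents $1,2$ and resources $a,b$.

(a) Let $\delta=1/(2\beta)$ and $0<\varepsilon<\delta$. Set $v_{1a}=1$, $v_{1b}=1+\varepsilon$ and $v_{2b}=\delta$, and let $\hat M=\{1a,2b\}$.

Let $q$ be the probability that agent 1 receives $b$ on the declarations $\{1b,2b\}$. Robustness gives $q(1+\varepsilon)+\delta\ge2\delta(1+\varepsilon)$, so $q\ge\delta$.

Any deterministic truthful mechanism that assigns $1b$ there must also assign it on $\{1a,1b,2b\}$, since otherwise agent 1 would hide $1a$. On the latter instance the prediction is optimal, with value $1+\delta$, and assigning $1b$ loses $\delta-\varepsilon$. Hence

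$$1-1/\alpha\ge\frac{\delta(\delta-\varepsilon)}{1+\delta}.$$

Letting $\varepsilon\to0$ proves (a).

(b) Let $t=1/(2(1-\eta))\in[1/2,1)$. Set $v_{1b}=1$ and $v_{1a}=v_{2b}=t$, and let $\hat M=\{1b\}$. On $\{1b,2b\}$, 1-consistency forces the edge $1b$ with probability 1.

On $\{1a,1b,2b\}$, agent 1 can thus secure utility 1 by hiding $1a$. So it must again receive $b$ with probability 1. On this instance $\mathrm{ALG}=P=1$ and $\mathrm{OPT}=2t=1/(1-\eta)$. ∎

## 6. Deterministic mechanisms: proof of Theorem 4

As in [CKST], let $\theta_e=\gamma v_e$ for $e\in\hat M$, and $\theta_e=v_e$ otherwise.

For matching, use Boost. This is DA in which agents propose by decreasing value and resources rank by $\theta$. It is GSP [CKST].

Under value consensus, process the resources in the consensus order. At each resource, choose a capacity-feasible set of maximum total $\theta$ among the declared edges of unassigned agents. Break ties by a fixed order on sets.

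To see that this is GSP, suppose every member of a coalition strictly gains by a joint misreport. Then no member receives an incompatible edge. Consider the first resource at which the two runs choose different sets, $S$ under the truth and $S'$ under the misreport. The set $S'$ was also available under the truth, so $S$ is preferred to it. Hence $S$ is unavailable under the misreport, which means that a member hid its edge in $S$. That member receives a later resource or nothing, so it does not gain. This is a contradiction.

For either mechanism, let $u_i$ be the value assigned to $i$, and put $a=v(M\cap\hat M)$ and $b=v(M\setminus\hat M)$. Given an assignment $N\subseteq D$, define

$$N_1=\{(i,j)\in N\setminus M:u_i\ge v_{ij}\},\qquad N_2=N\setminus N_1.$$

In Boost, every edge of $N_2$ was proposed. In the second mechanism, the edges of $N_2$ at a resource were all available when that resource was processed. In both cases $\theta(N_2)\le\theta(M)=\gamma a+b$.

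Take $N$ to be optimal. Then $v(N_1)\le a+b$, so

$$\mathrm{OPT}\le(1+\gamma)a+2b.\tag{9}$$

Now take $N=\hat M\cap D$. The agents of $N_1$ hold unpredicted edges, so $v(N_1)\le b$. Also $\theta(N_2)=\gamma v(N_2)$. Hence

$$P\le a+(1+1/\gamma)b.\tag{10}$$

Inequality (9) gives $\mathrm{OPT}\le(1+\gamma)v(M)$, and (10) gives $P\le(1+1/\gamma)v(M)$. Adding $\gamma(\gamma-1)$ times (10) to (9) gives

$$\mathrm{OPT}+\gamma(\gamma-1)P\le(1+\gamma^2)\,v(M).$$

Substituting $P=(1-\eta)\mathrm{OPT}$ yields the three bounds. ∎

## References

- [BB] M. Baïou, M. Balinski. The stable allocation (or ordinal transportation) problem. *Math. Oper. Res.* 27, 2002.
- [CGG] R. Cole, V. Gkatzelis, G. Goel. Mechanism design for fair division. EC 2013.
- [CGL] N. Chen, N. Gravin, P. Lu. Truthful generalized assignments via stable matching. *Math. Oper. Res.* 39, 2014. See also arXiv:1104.2872.
- [CKST] R. Colini-Baldeschi, S. Klumper, G. Schäfer, A. Tsikiridis. To trust or not to trust: assignment mechanisms with predictions in the private graph model. EC 2024; arXiv:2403.03725.
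- [DF] L. Dubins, D. Freedman. Machiavelli and the Gale–Shapley algorithm. *Amer. Math. Monthly* 88, 1981.
- [DG] S. Dughmi, A. Ghosh. Truthful assignment without money. EC 2010; arXiv:1001.0436.
- [DJK] N. Devanur, K. Jain, R. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. SODA 2013.
- [DS] B. Dean, N. Swar. The generalized stable allocation problem. WALCOM 2009.
- [GS] D. Gale, L. Shapley. College admissions and the stability of marriage. *Amer. Math. Monthly* 69, 1962.
- [HM] J. Hatfield, P. Milgrom. Matching with contracts. *Amer. Econ. Rev.* 95, 2005.
- [R] A. Roth. The economics of matching: stability and incentives. *Math. Oper. Res.* 7, 1982.
- [ST] D. Shmoys, É. Tardos. An approximation algorithm for the generalized assignment problem. *Math. Program.* 62, 1993.
- [TWZ] Z. G. Tang, X. Wu, Y. Zhang. A simple $1-1/e$ approximation for oblivious bipartite matching. arXiv:2002.06037.
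- [X] Strategyproof mechanisms without money for 2-exchange systems. arXiv:2612.01278, 2026.
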